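\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Mf}{\mathcal{M}_{\mathrm{fin}}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\de}{\mathsf{d}}
\newcommand{\ga}{\mathsf{g}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\wt}[1]{\Vert #1\Vert}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\word}[1]{\ulcorner #1\urcorner}

\title{Full Abstraction for Polynomial Execution Time of $\lambda$-Terms
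via Relational Semantics and Intersection Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a denotational semantics of the type free $\lambda$-calculus that is
fully abstract for polynomial time. The denotation of $u$ is below that of $u'$
if, and only if, $u'$ can replace $u$ in every polynomial time program of
Krivine's machine. The semantics is compositional, is invariant under
$\beta\eta$-conversion and applies to arbitrary terms. More generally, we
determine, up to polynomials, the worst slowdown caused by replacing any closed
term by any other. On B\"ohm trees, polynomial time is preserved exactly when the
trees are in the usual observational order, the added $\eta$-expansions have
bounded depth, and the cost of producing nodes grows at most polynomially.
\end{abstract}

\section{Introduction}

The aim of this paper is to find the denotational semantics of the
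$\lambda$-calculus that corresponds to polynomial execution time.

As in \cite{dC}, the execution time $l(t)$ of a term $t$ is the number of steps
that Krivine's machine takes to reach a head normal form. It is polynomially
related to the number of head $\beta$-steps, and it yields the usual notion of
polynomial time \cite{ADL,DLA}.

De Carvalho \cite{dC} proved that $l(t)$ is the least size of a derivation for $t$
in System~$R$, the non-idempotent intersection type system that presents the
relational model of linear logic. He deduced that the time of an application of
two closed \emph{normal} terms is determined by their denotations, and he proposed
this semantics as a setting for studying PTIME. The restriction to normal terms
excludes the usual recursive programs. It also looks unavoidable, since
denotations are invariant under reduction and time is not. However, a complexity
class does not depend on exact step counts. So we ask, for arbitrary closed terms
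$u$ and $u'$:
\begin{enumerate}
\item[1)] When does every polynomial time program remain polynomial if $u$ is
replaced by $u'$? Is this the order of a model of the $\lambda$-calculus?
\item[2)] By how much can this replacement slow a program down?
\end{enumerate}

We answer both questions. Let $\wt{u}(\alpha)$ be the least size of a derivation
of $\vdash u:\alpha$ in the extensional version of System~$R$. Let the
\emph{gauge} $\ga(\alpha)$ be the maximum of the height of $\alpha$ and of the
widths and arities of its subtypes. The answer to question~1)
(Theorem~\ref{th:main}) is that polynomial time is preserved if, and only if,
there is a polynomial $q$ such that
\[
\wt{u'}(\alpha)\le q\bigl(\wt{u}(\alpha)+\ga(\alpha)\bigr)
\qquad\text{for all types }\alpha .
\]
Modulo this comparison, the functions from types to $\N\cup\{\infty\}$ form a
$\lambda$-algebra (Theorem~\ref{th:model}). It is the coarsest compositional
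semantics of closed terms that determines which programs run in polynomial time.
The choice of the gauge is essential. The types in a derivation can be
exponentially larger than the derivation \cite{ADLV}, and using their size instead
would give an unsound order (Example~\ref{ex:J}).

The answer to question~2) is Theorem~\ref{th:slow}. The slowdown is finite only if
the infinitely $\eta$-expanded B\"ohm tree of $u$ is included in that of $u'$. In
that case the worst slowdown of a computation of length $n$ is, up to polynomials,
\[
W(n)=\max_\pi\ n^{\de_u(\pi)}\,\cl_{u'}(\pi).
\]
Here $\pi$ ranges over the positions that can be reached in $u$ at price at most
$n$, $\cl_{u'}(\pi)$ is the time that $u'$ spends at $\pi$, and $\de_u(\pi)$ is the
number of $\eta$-levels by which $\pi$ lies below the B\"ohm tree of $u$. Thus an
$\eta$-expansion may be wide, but its \emph{depth} enters the exponent. Full
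abstraction holds in the same way for quasi-polynomial time, elementary time and
every similar class of bounds.

Exact costs in all contexts are the subject of Sands's improvement theory
\cite{Sands}. They are modelled by slot games \cite{Ghica}, and costs can also be
recorded in tropically weighted relations \cite{LMMP}, which is what our functions
$\wt{u}$ are. Such semantics are not invariant under reduction, although reduction
is known to gain only constant factors in related settings \cite{MS}. The closest
works are \cite{ALMV,LMMV}. They recover $\beta$-invariance by counting only the
steps in which a term interacts with its context, and they characterize the
resulting preorders by B\"ohm trees. Internal steps are then free, so these
preorders do not control running time (Example~\ref{ex:clock}). We count all
steps. Obsessional cliques \cite{LTF} give a relational characterization of proofs
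of logics of bounded complexity, rather than of the time of arbitrary terms. Our
bound on the depth of $\eta$-expansions lies between the bound on their size that
characterizes the theory $\mathcal{B}\eta$ and the finiteness that characterizes
Morris's theory (see \cite{IMP}).

Several tools are borrowed: the extensional relational model \cite{BEM}, the
typing of machine states \cite{dC}, tight typings \cite{AGK}, clocks on B\"ohm
trees \cite{EHKP} and B\"ohm's tuplers \cite{Bar}. Our explorations are a form of
the normal extensional resource terms of \cite{BCV}. The new ingredients are the
gauge and its bound (Lemma~\ref{l:gauge}), the tests that turn $\eta$-depth into an
exponent (Proposition~\ref{p:lower}), and a single polynomial time context that
performs all the tests (Proposition~\ref{p:univ}). The results concern
call-by-name evaluation, and they hold up to polynomials. We make no claim about
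call-by-need or about linear time.

Section~\ref{s:machine} presents the machine, Section~\ref{s:sem} the semantics
and Section~\ref{s:types} the type system that interprets terms in it.
Section~\ref{s:qual} relates types and trees, and Section~\ref{s:quant} answers the
two questions.

\paragraph*{Notations.}
Application is written by juxtaposition, $I=\lambda x.x$, and $|t|$ is the number
of nodes of $t$. A context $C$ may have any number of holes, and we only fill
contexts with closed terms so as to obtain closed terms. We write $\Mf(A)$ for the
set of finite multisets over $A$, $[\,]$ for the empty multiset, $+$ for multiset
union and $|a|$ for cardinality. Elements of a multiset are always counted with
their multiplicity. The supremum of the empty set is $0$ and its infimum is
$\infty$. Constants hidden in $O(\cdot)$ are absolute.

\section{Krivine's machine}\label{s:machine}

To evaluate under abstractions, we run the machine of \cite{dC} against an
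infinite stack of fresh names.

\subsection{Execution of states}

\emph{Names} are symbols that do not occur in terms. An \emph{item} is a name or a
\emph{closure} $(t,e)$, where $e$ is a finite map from variables to items whose
domain contains the free variables of $t$. A \emph{stack} is an infinite sequence
of items. A \emph{state} $c\star\sigma$ consists of an item and a stack. The
transitions are
\[
\begin{array}{rcll}
(vu,e)\star\sigma&\succ&(v,e)\star(u,e)\cdot\sigma&\text{(push)}\\
(\lambda x.t,e)\star c\cdot\sigma&\succ&(t,e[x\mapsto c])\star\sigma&\text{(pop)}\\
(x,e)\star\sigma&\succ&e(x)\star\sigma&\text{(lookup).}
\end{array}
\]
So a state is final exactly when its item is a name.

To \emph{run} an item is to start the machine on it with a stack $z_1z_2\ldots$ of
distinct fresh names. During a run, the stack consists of finitely many closures
followed by a tail $z_{p+1}z_{p+2}\ldots$, and the names of this tail occur nowhere
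else in the state.

\begin{definition}
For a closed term $t$, let $l(t)\in\N\cup\{\infty\}$ be the length of the run of
$(t,\emptyset)$. Let $h(t)$ be the length of the head reduction of $t$.
\end{definition}

Popping a name corresponds to going under an abstraction, so $l(t)$ is the number
called $l_h$ in \cite{dC}.

\begin{lemma}\label{l:head}
For every closed $t$, we have $h(t)\le l(t)\le(h(t)+1)^2|t|$.
\end{lemma}

\begin{proof}
Read a state back as a term. Popping a closure performs one head $\beta$-step. The
other transitions leave the term unchanged or go under a leading abstraction. Give
names depth $0$, and give a closure depth one more than the largest depth in its
environment. After $j$ closures have been popped, all closures have depth at most
$j+1$. Until the next closure is popped, a lookup decreases the depth of the
current item, and any other step preserves this depth and moves to a smaller
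subterm of $t$. So there are $h(t)+1$ phases, each of at most $(h(t)+1)|t|$ steps.
\end{proof}

\subsection{The tree computed by the machine}

A \emph{position} is a finite sequence of positive integers, and $\epsilon$ is the
empty one. We fix distinct names $z^\pi_i$ for all positions $\pi$ and all
$i\ge1$.

\begin{definition}
Let $t$ be closed. Set $t_\epsilon=(t,\emptyset)$. If the item $t_\pi$ is defined,
run it with the stack $z^\pi_1z^\pi_2\ldots$ If the run ends after $k$ steps in
$z\star c_1c_2\ldots$, then we put $\pi$ in $\dom(t)$, we call $z$ the \emph{head}
and $\cl_t(\pi)=k$ the \emph{clock} of $t$ at $\pi$, and we set $t_{\pi i}=c_i$.

A position $\pi\in\dom(t)$ is \emph{real} in $t$ if $t_\pi$ is a closure, and
\emph{virtual} if $t_\pi$ is a name.
\end{definition}

The head at $\pi$ is a name $z^\rho_i$ for some prefix $\rho$ of $\pi$. A position
is virtual exactly when its clock is $0$, and all extensions of a virtual position
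are virtual. The heads form the Nakajima tree of $t$, that is, its infinitely
$\eta$-expanded B\"ohm tree. The real positions are the nodes of the B\"ohm tree
other than $\bot$.

\begin{definition}
Let $\pi=i_1\ldots i_k\in\dom(t)$. Its \emph{depth} $\de_t(\pi)$ is the number of
its prefixes, including itself, that are virtual in $t$. Its \emph{price} is
\[
\pr_t(\pi)=i_1+\cdots+i_k+\sum_{\rho\text{ prefix of }\pi}\cl_t(\rho).
\]
\end{definition}

Only finitely many positions have a given price.

\section{A semantics of $\lambda$-calculus up to a scale}\label{s:sem}

\subsection{An extensional relational model}

Let $*$ be the sequence $([\,],[\,],\ldots)$ and let $D_0=\{*\}$. Let $D_{n+1}$ be
the set of sequences $(a_1,a_2,\ldots)$ of elements of $\Mf(D_n)$ such that
$a_i=[\,]$ for almost all $i$. The elements of $D=\bigcup_nD_n$ are called
\emph{types}. We write
\[
a\to(a_1,a_2,\ldots)=(a,a_1,a_2,\ldots).
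\]
This is a bijection from $\Mf(D)\times D$ to $D$, and $[\,]\to*=*$. It gives the
model of \cite{BEM}, which is an instance of the construction in
\cite[Section~3]{dC}. Arrows associate to the right, and $[\,]^k\to\alpha$
abbreviates $[\,]\to\cdots\to[\,]\to\alpha$ with $k$ arrows.

\begin{definition}
Let $\alpha=(a_1,a_2,\ldots)$. Its \emph{elements} are the elements of the $a_i$.
Its \emph{subtypes} are $\alpha$ and the subtypes of its elements. Its
\emph{width} is $\sum_i|a_i|$. Its \emph{arity} is the largest $i$ with
$a_i\ne[\,]$, or $0$. Its \emph{height} is the least $n$ with $\alpha\in D_n$.

The \emph{gauge} $\ga(\alpha)$ is the maximum of the height of $\alpha$ and of the
widths and arities of all its subtypes.
\end{definition}

Note that $\ga(a\to\alpha)$ is at least $\ga(\alpha)$, at least $|a|$, and at least
$\ga(\beta)$ for every $\beta\in a$.

\subsection{Weights}

\begin{definition}
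A \emph{scale} is a set $\B$ of non-decreasing functions $\N\to\N$ that contains the
polynomials with coefficients in $\N$ and is closed under sum, product and
composition. We extend its members by $b(\infty)=\infty$. A function is
\emph{$\B$-bounded} if it is pointwise below a member of $\B$.
\end{definition}

We fix a scale $\B$. The main example is the set of polynomials.

\begin{definition}
A \emph{weight} is a function $f:D\to\N\cup\{\infty\}$. We write $f\preceq f'$ if
there is $b\in\B$ such that $f'(\alpha)\le b(f(\alpha)+\ga(\alpha))$ for all
$\alpha$. The \emph{application} of weights is
\[
(f\cdot f')(\alpha)=\inf_{a\in\Mf(D)}
\Bigl(f(a\to\alpha)+\ga(a\to\alpha)+\sum_{\beta\in a}f'(\beta)\Bigr).
\]
\end{definition}

\begin{prop}
The relation $\preceq$ is a preorder, and application is monotone for it.
\end{prop}

\begin{proof}
Transitivity follows from the closure properties of $\B$. Let $b$ witness both
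$f\preceq f_1$ and $f'\preceq f_1'$, and let $a$ attain the finite value
$m=(f\cdot f')(\alpha)$. Then $|a|\le m$, and $f'(\beta),\ga(\beta)\le m$ for
$\beta\in a$. Hence $(f_1\cdot f_1')(\alpha)\le b(m)+m+m\,b(2m)$.
\end{proof}

We denote by $\mathcal{D}_\B$ the quotient of the set of weights by the equivalence
associated with $\preceq$. It is a partial order with a monotone application.

\section{Non-idempotent intersection types}\label{s:types}

\subsection{System $R$}

Typing contexts map variables to $\Mf(D)$, have finite support and are added
pointwise. The rules of System~$R$ \cite{dC} are
\[
\frac{}{x:[\alpha]\vdash x:\alpha}\qquad
\frac{\Gamma,x:a\vdash t:\alpha}{\Gamma\vdash\lambda x.t:a\to\alpha}
\]
\[
\frac{\Gamma_0\vdash v:[\beta_1,\ldots,\beta_k]\to\alpha\qquad
(\Gamma_i\vdash u:\beta_i)_{1\le i\le k}}
{\Gamma_0+\cdots+\Gamma_k\vdash vu:\alpha}\quad(k\ge0).
\]
The \emph{size} of a derivation is its number of rules. The \emph{type of a rule}
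is the type given to the term in its conclusion.

\begin{definition}
For a closed term $t$, let $\wt{t}(\alpha)$ be the infimum of the sizes of the
derivations of $\vdash t:\alpha$. The \emph{denotation} $\sem{t}\in\mathcal{D}_\B$
is the class of the weight $\wt{t}$.
\end{definition}

\subsection{Type derivations for states}

A \emph{name context} is a finitely supported map from names to $\Mf(D)$. We define
derivations for items and states as follows.
\begin{itemize}
\item A name $z$ has, for each $\alpha$, one derivation of
$z:[\alpha]\vdash z:\alpha$. It contains no rule.
\item A derivation of type $\alpha$ for $(t,e)$ consists of a derivation of
$x_1:a_1,\ldots,x_m:a_m\vdash t:\alpha$ and, for each $j$ and each $\beta\in a_j$, a
derivation of type $\beta$ for $e(x_j)$.
\item A derivation of type $\alpha=(a_1,a_2,\ldots)$ for $c\star c_1c_2\ldots$
consists of a derivation of type $\alpha$ for $c$ and, for each $i$ and each
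$\beta\in a_i$, a derivation of type $\beta$ for $c_i$.
\end{itemize}
In the last two cases, the name context is the sum of those of the components. The
size is always the total number of rules.

Let $z_1z_2\ldots$ be fresh for $c$ and let $\gamma=(a_1,a_2,\ldots)$. Then a
derivation of $\Gamma\vdash c:\gamma$ is the same thing as a derivation for
$c\star z_1z_2\ldots$ with name context $\Gamma+\sum_i(z_i:a_i)$.

The next two statements adapt results of \cite{dC} to our types.

\begin{lemma}\label{l:step}
Let $s\succ s'$. Then $s$ has a derivation of size $n+1$ and name context $\Gamma$
if, and only if, $s'$ has one of size $n$ and name context $\Gamma$. In the forward
direction, one rule is deleted, whose type is the type of the state $s$, and all
other rules keep their types.
\end{lemma}

\begin{proof}
Delete the last rule of the derivation for the current term. For a push, the
premises for the argument become the derivations for the new top of the stack, and
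the derivations attached to each variable are distributed among the premises
according to their contexts. For a pop, the derivations for the top of the stack
are attached to the bound variable. For a lookup, the rule is an axiom, and the
only derivation attached to it types $e(x)$. Each operation can be reversed.
\end{proof}

A state that is not final has no derivation of size $0$. So a state that has a
derivation reaches a final state.

We call the types $\tau_j=[\,]^{j-1}\to[*]\to*$, for $j\ge1$, \emph{tight}. We have
$\ga(\tau_j)=j$.

\begin{prop}\label{p:tight}
Let $t$ be closed. Every derivation for $t$ has size at least $l(t)$. Every
derivation of a tight type for $t$ has size exactly $l(t)$. If $l(t)$ is finite,
then $\vdash t:\tau_j$ is derivable for some $j\le l(t)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:step} along the run. This gives the first claim. A final state
has a derivation with name context $z_j:[*]$ exactly when its item is $z_j$. This
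derivation has type $*$, so it types nothing on the stack and has size $0$.
Finally, if the run ends with the item $z_j$, then $j$ names have been popped.
\end{proof}

The following lemma is the reason for introducing the gauge.

\begin{lemma}\label{l:gauge}
Let $t$ be closed. In a derivation of $\vdash t:\alpha$ of size $n$, the type of
every rule has gauge at most $n+\ga(\alpha)$.
\end{lemma}

\begin{proof}
We prove the following by induction on $n$. If a derivation of
$\Gamma\vdash c:\gamma$ has size $n$, and if $\gamma$ and all types in $\Gamma$ have
gauge at most $G$, then the types of its rules have gauge at most $G+n$.

This is empty if $c$ is a name. Otherwise run $c$ with fresh names, and transform
the derivation by Lemma~\ref{l:step}. The run has length $r$, with $1\le r\le n$.
The type of the final state is the type of a name, so it occurs in $\Gamma$ or is
an element of $\gamma$. Hence the derivations for the items of the final stack
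satisfy the hypothesis with the same $G$, and they have size at most $n-r$. So the
rules that are not deleted have types of gauge at most $G+n-r$.

The deleted rules have types $\delta_1,\ldots,\delta_r$, where $\delta_k$ is the
type of the state $k$ steps before the end. The stack of this state consists of at
most $r$ closures followed by fresh names. Each derivation for a closure contains
a rule, and the fresh names are typed according to $\gamma$. Hence $\delta_k$ has
arity at most $r+G$ and width at most $n+G$.

An element of $\delta_k$ is either an element of $\gamma$, or the type of the last
rule in a derivation for a closure of the stack. Such a rule is never deleted or
has type $\delta_{k'}$ with $k'<k$. By induction on $k$, the height of $\delta_k$ is
at most $G+n-r+k$, and all its subtypes have width and arity at most $G+n$.
\end{proof}

\subsection{Relating types and semantics}

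\begin{lemma}\label{l:conv}
Let $t$ and $t'$ be closed, let $\alpha\in D$ and let $m=\wt{t'}(\alpha)$.
\begin{enumerate}
\item If $t\to_\beta t'$, then $m\le\wt{t}(\alpha)\le4m$. Hence
$l(t')\le l(t)\le4\,l(t')$.
\item If $t\to_\eta t'$, then $m\le\wt{t}(\alpha)\le m(m+\ga(\alpha)+3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A subderivation for the redex $(\lambda x.s)r$ gives a smaller one for
$s[r/x]$: delete the application and the abstraction, and replace the axioms for
$x$ by the premises for $r$. Conversely, in a subderivation for $s[r/x]$, cut off
the subderivations for the substituted copies of $r$, put axioms in their place
and add two rules. In a derivation for $t'$, the subderivations for the reduct are
pairwise disjoint, and so are those for the copies of $r$. So at most $2m+m$ rules
are added. The statement about $l$ follows from Proposition~\ref{p:tight}.

(ii) A derivation giving $\lambda x.sx$ the type $a\to\beta$ contains one giving $s$
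this type in the same context. Conversely, every type has the form $a\to\beta$, and
the expansion adds $2+|a|$ rules to each of at most $m$ subderivations. By
Lemma~\ref{l:gauge}, $|a|\le m+\ga(\alpha)$.
\end{proof}

\begin{theorem}\label{th:model}
For closed terms we have $\sem{vu}=\sem{v}\cdot\sem{u}$, and $t=_{\beta\eta}t'$
implies $\sem{t}=\sem{t'}$. With the denotations of
$\mathbf{K}=\lambda xy.x$ and $\mathbf{S}=\lambda xyz.xz(yz)$, the structure
$\mathcal{D}_\B$ is a $\lambda$-algebra.
\end{theorem}

\begin{proof}
The application rule and Lemma~\ref{l:gauge} give
\[
\wt{vu}(\alpha)-1\le(\wt{v}\cdot\wt{u})(\alpha)\le2\wt{vu}(\alpha)+\ga(\alpha).
\]
Invariance follows from Lemma~\ref{l:conv}, since convertible closed terms have a
common reduct. A $\lambda$-algebra is a combinatory algebra that satisfies certain
$\beta$-equalities between closed terms \cite[\S5.2]{Bar}. So it remains to check
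the laws of $\mathbf{K}$ and $\mathbf{S}$ on arbitrary weights.

The weight $\wt{\mathbf{K}}$ equals $3$ on the types
$[\alpha]\to[\,]\to\alpha$, whose gauge is at most $\ga(\alpha)+2$, and is infinite
elsewhere. So $\wt{\mathbf{K}}\cdot f\cdot f'$ is equivalent to $f$.

The weight $\wt{\mathbf{S}}$ is finite exactly on the types
\[
\chi=[\varphi]\to[\psi_1,\ldots,\psi_k]\to(e_0+\cdots+e_k)\to\alpha,
\]
where $\varphi=e_0\to[\beta_1,\ldots,\beta_k]\to\alpha$ and
$\psi_i=e_i\to\beta_i$. On these it is at most $6+2\ga(\chi)$. The values of
$\wt{\mathbf{S}}\cdot f\cdot f'\cdot f''$ and of $f\cdot f''\cdot(f'\cdot f'')$ at
$\alpha$ are both infima, over these data, of
\[
f(\varphi)+\sum_if'(\psi_i)+\sum_{\delta\in e_0+\cdots+e_k}f''(\delta)
\]
plus an extra term. In the first case the extra term lies between $\ga(\chi)$ and
$6+5\ga(\chi)$. In the second it lies between $G=\ga(\varphi)+\sum_i\ga(\psi_i)$ and
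$2G$. Finally $\ga(\chi)\le G+3$ and $G\le(\ga(\chi)+1)\ga(\chi)$. So the two weights
are equivalent.
\end{proof}

\section{Qualitative results}\label{s:qual}

\begin{definition}
For closed terms, we write $u\sqsubseteq u'$ if $\dom(u)\subseteq\dom(u')$ and the
two terms have the same head at every position of $\dom(u)$.
\end{definition}

This is the inclusion of Nakajima trees. We use the following classical theorem;
see also \cite[\S19.2 and Exercise~19.4.4]{Bar}.

\begin{theorem}[\cite{Hyl,Nak,Wad}]\label{th:HW}
Let $u$ and $u'$ be closed. Then $u\sqsubseteq u'$ if, and only if, for every closed
$v$, the term $vu'$ is head normalizable whenever $vu$ is.
\end{theorem}

To compare derivations for $u$ and for $u'$, we describe them by the positions they
visit.

\begin{definition}
An \emph{exploration of $t$ at $\pi$} is a finite rooted tree $E$ whose edges are
labelled by positive integers, repetitions being allowed. The position of a vertex
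is $\pi$ followed by the labels on the path from the root, and all these positions
must lie in $\dom(t)$. The \emph{cost} $\cl_t(E)$ is the sum, over all vertices, of
the clocks at their positions.

We define by induction the \emph{head type} $\beta(E)$, the \emph{type} $\gamma(E)$
and the name context $\Gamma(E)$. Let $z$ be the head at $\pi$, and let
$E_1,\ldots,E_k$ be the immediate subtrees of $E$. The $i$-th component of
$\beta(E)$ is the multiset of the types of the subtrees reached by the label $i$.
Put
\[
\Delta=(z:[\beta(E)])+\Gamma(E_1)+\cdots+\Gamma(E_k).
\]
Then $\gamma(E)=(\Delta(z^\pi_1),\Delta(z^\pi_2),\ldots)$, and $\Gamma(E)$ is $\Delta$
with the names $z^\pi_i$ removed. The type and head type of a vertex are those of
its subtree.
\end{definition}

\begin{prop}\label{p:expl}
Assume that $t_\pi$ is defined. Then $\Gamma\vdash t_\pi:\gamma$ has a derivation of
size $n$ if, and only if, $t$ has an exploration at $\pi$ with name context
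$\Gamma$, type $\gamma$ and cost $n$.
\end{prop}

\begin{proof}
Let $\gamma=(a_1,a_2,\ldots)$ and $\Delta=\Gamma+\sum_i(z^\pi_i:a_i)$. By
Lemma~\ref{l:step}, the derivation exists if, and only if, $\pi\in\dom(t)$ and the
final state $z\star t_{\pi1}t_{\pi2}\ldots$ has a derivation with name context
$\Delta$ and size $n-\cl_t(\pi)$. Such a derivation consists of a type $\beta$ for
$z$ and of a derivation for $t_{\pi i}$ for each element of the $i$-th component of
$\beta$. This is the recursive clause that defines explorations.

From right to left, we argue by induction on the exploration. From left to right,
we argue by induction on $n$ and then on the height of $\gamma$. Indeed, if $t_\pi$
is a closure, then the sizes decrease. If $t_\pi$ is a name, then $n=0$ and
$\beta=\gamma$, so the heights decrease.
\end{proof}

\begin{lemma}\label{l:expl}
\begin{enumerate}
\item At a virtual position, there is an exploration of every type, and its head
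type equals its type. So a virtual vertex of type $(a_1,a_2,\ldots)$ has, for each
$i$ and each $\beta\in a_i$, one child with label $i$ and type $\beta$.
\item In an exploration at $\epsilon$ of type $\alpha$, the types and head types of
all vertices are subtypes of $\alpha$.
\item If $u\sqsubseteq u'$, then every exploration of $u$ is an exploration of $u'$
with the same type.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Proposition~\ref{p:expl} to a name $z$, whose only judgements are
$z:[\gamma]\vdash z:\gamma$.
(ii) Argue by induction from the root. The head type of a vertex is an element of
the type of this vertex or of an ancestor, namely the one where its head was
introduced. The types of its children are elements of its head type.
(iii) Types depend only on heads.
\end{proof}

\section{Quantitative results}\label{s:quant}

Let $u$ and $u'$ be closed terms. We compare them in three ways: operationally,
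semantically and by their trees.

\begin{definition}
For $n\in\N$, we set
\begin{align*}
S(n)&=\sup\{\,l(C[u']) : C\text{ a context},\ l(C[u])\le n\,\},\\
R(n)&=\sup\{\,\wt{u'}(\alpha) : \wt{u}(\alpha)\le n,\ \ga(\alpha)\le n\,\},
\end{align*}
and, if $u\sqsubseteq u'$,
\[
W(n)=\sup\{\,n^{\de_u(\pi)}\,\cl_{u'}(\pi) : \pi\in\dom(u),\ \pr_u(\pi)\le n\,\}.
\]
\end{definition}

The three functions are non-decreasing. We have $\sem{u}\preceq\sem{u'}$ if, and only
if, $R$ is $\B$-bounded.

\subsection{Relating semantics and execution time}

\begin{prop}\label{p:SR}
For $n\ge1$, we have $S(n)\le n+n\,R(2n)$.
\end{prop}

\begin{proof}
Let $l(C[u])\le n$. By Proposition~\ref{p:tight}, $C[u]$ has a derivation of size at
most $n$ and of a type $\tau_j$ with $j\le n$. It contains at most $n$
subderivations for the occurrences of $u$ in the holes. By Lemma~\ref{l:gauge},
their types have gauge at most $2n$. Replace each of them by a least derivation of
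the same type for $u'$, and apply Proposition~\ref{p:tight} again.
\end{proof}

\begin{prop}\label{p:RW}
If $u\sqsubseteq u'$ and $n\ge1$, then $R(n)\le2n^2\,W(3n^2)$.
\end{prop}

\begin{proof}
Let $\wt{u}(\alpha)\le n$ and $\ga(\alpha)\le n$. By Proposition~\ref{p:expl}, $u$ has
an exploration $E$ at $\epsilon$ of type $\alpha$ and cost at most $n$. It has at
most $n$ vertices that are real in $u$. By Lemma~\ref{l:expl}(ii), every vertex has
at most $n$ children and all labels are at most $n$.

By Lemma~\ref{l:expl}(i), the heights of the types strictly decrease along the
virtual part of a branch. The first of these types is a proper subtype of $\alpha$.
So a branch has at most $n$ virtual vertices and fewer than $2n$ edges. Hence the
position $\pi$ of any vertex satisfies $\de_u(\pi)\le n$ and
$\pr_u(\pi)\le2n^2+n\le3n^2$.

A vertex of depth $d$ is a descendant at distance $d$ of a real vertex, so there
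are at most $n^{d+1}$ of them. The clock of $u'$ at each of them is at most
$W(3n^2)/n^d$. Summing over $0\le d\le n$ gives
$\cl_{u'}(E)\le(n+1)\,n\,W(3n^2)$. Finally, $\wt{u'}(\alpha)\le\cl_{u'}(E)$ by
Lemma~\ref{l:expl}(iii) and Proposition~\ref{p:expl}.
\end{proof}

\subsection{Attaining the bound}

We now build contexts that visit a position of depth $d$ at least $n^d$ times and
that cost only $O(n^3)$ steps with $u$. The idea is to pass a function through $n$
successive calls of another function, then to call the result $n$ times in the
same way, and so on. The costs of these stages add up, while the numbers of
$\eta$-expansions crossed multiply.

\begin{lemma}\label{l:amp}
Let $n\ge1$, $0\le d\le n$ and $1\le j_1,\ldots,j_d\le n$. There are a multiset $a$,
a closed term $F$ and a term $B$ with free variables among $y,z$ such that:
\begin{enumerate}
\item $F$ and $B$ have size $O(n^3)$, and the judgements
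$y:a,\,z:[*]\vdash B:*$ and $\vdash F:\gamma$, for $\gamma\in a$, have derivations of
total size $O(n^3)$;
\item if $d=0$, then $a=[\,]$;
\item if $d\ge1$, then $a$ consists of $n$ copies of a type $\gamma_1$, and every
exploration of type $\gamma_1$ at a virtual position $\rho$ has $n^{d-1}$ vertices
at $\rho j_2\ldots j_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $j_{d+1}=1$, $a_{d+1}=[\,]$, $F_{d+1}=I$ and $B_{d+1}=z$. For $s=d,\ldots,1$, write
$j=j_{s+1}$ and define
\begin{align*}
\gamma_s&=[\,]^{j-1}\to a_{s+1}\to[a_{s+1}\to*]\to*,&
a_s&=[\gamma_s,\ldots,\gamma_s]\quad(n\text{ copies}),\\
F_s&=\lambda x_1\ldots x_j\,k.\,k\,x_j,&
H^0_s&=\lambda y.B_{s+1},\\
H^{m+1}_s&=\lambda x.\,y\,\underbrace{I\ldots I}_{j-1}\,x\,H^m_s,&
B_s&=H^n_s\,F_{s+1}.
\end{align*}
Then $\vdash F_s:\gamma_s$ has a derivation of size at most $2n+3$.

Assume that $y:a_{s+1},\,z:[*]\vdash B_{s+1}:*$. By induction on $m$, the term $H^m_s$
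has type $a_{s+1}\to*$ when $y$ is given $m$ copies of $\gamma_s$ and $z$ is given
$[*]$. Passing from $m$ to $m+1$ adds one abstraction, $j+1$ applications, one axiom
for $y$ and at most $n$ axioms for $x$. Typing $F_{s+1}$ with each element of
$a_{s+1}$, we obtain $y:a_s,\,z:[*]\vdash B_s:*$. So each value of $s$ adds $O(n^2)$
rules to the derivation and $O(n^2)$ nodes to the term.

Take $a=a_1$, $F=F_1$ and $B=B_1$. By Lemma~\ref{l:expl}(i), for $s<d$ a virtual
vertex of type $\gamma_s$ has $n$ children with label $j_{s+1}$, all of type
$\gamma_{s+1}$. This gives (iii).
\end{proof}

\begin{prop}\label{p:lower}
There is an integer $\kappa$ with the following property. Let $u$ be closed,
$\pi\in\dom(u)$ and $n\ge\pr_u(\pi)$. Then there is a closed term $v$ such that
$|v|\le\kappa n^3$, $l(vu)\le\kappa n^3$ and
\[
l(vu')\ge n^{\de_u(\pi)}\,\cl_{u'}(\pi)\qquad\text{whenever }u\sqsubseteq u'.
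\]
\end{prop}

\begin{proof}
Write $\pi=i_1\ldots i_rj_1\ldots j_d$, where $d=\de_u(\pi)$, and let
$\rho_s=i_1\ldots i_s$. So $\rho_0,\ldots,\rho_r$ are the real prefixes of $\pi$. The
entries of $\pi$, its length and the sum of the clocks along it are all at most $n$.
Let $a$, $F$ and $B$ be given by Lemma~\ref{l:amp}.

Let $T=\lambda x_1\ldots x_nf.\,f\,x_1\ldots x_n$. For $1\le i\le n$, a multiset $b$
with $|b|\le n$ and a type $\gamma$, put
\begin{align*}
\sigma(i,b,\gamma)&=[\,]^{i-1}\to b\to[\,]^{n-i}\to\gamma,\\
\theta(i,b,\gamma)&=[\,]^{i-1}\to b\to[\,]^{n-i}\to[\sigma(i,b,\gamma)]\to\gamma .
\end{align*}
We call the types $\theta(i,b,\gamma)$ \emph{tupling types}. The term $T$ has each of
them, by a derivation of size at most $3n+2$.

For $s=r,\ldots,0$, we construct an exploration $E_s$ of $u$ at $\rho_s$ and a list
$L_s=t_1\ldots t_M$ of closed terms such that:
\begin{enumerate}
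\item[(a)] $E_s$ has one vertex at each of $\rho_s,\ldots,\rho_r$, no other real
vertex, and at least $n^d$ vertices at $\pi$;
\item[(b)] $\Gamma(E_s)$ contains only tupling types;
\item[(c)] $\gamma(E_s)=b_1\to\cdots\to b_M\to\tau_1$, where every element of $b_k$ is
a type of $t_k$.
\end{enumerate}
We first choose $i$, $b$, $\gamma$, a term $Q$ and a list $L$.
\begin{itemize}
\item If $s=r$, let $i=j_1$ (or $i=1$ if $d=0$), $b=a$, $\gamma=\tau_1$ and
$Q=\lambda x_1\ldots x_nz.\,B[x_i/y]$, and let $L$ be empty.
\item If $s<r$, let $i=i_{s+1}$, $\gamma=\gamma(E_{s+1})$, $b=[\gamma]$,
$Q=\lambda x_1\ldots x_n.\,x_i$ and $L=L_{s+1}$.
\end{itemize}
In both cases $\vdash Q:\sigma(i,b,\gamma)$.

Write $z_k$ for $z^{\rho_s}_k$. The run of $u_{\rho_s}$ ends with a stack of $q$
closures followed by $z_{p+1}z_{p+2}\ldots$, where $p,q\le n$. So for $k>q$ the
position $\rho_sk$ is virtual and its item is $z_{k+p-q}$. Put $m=n+p-q$, so that
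$p\le m\le2n$.

We give the root of $E_s$ the head type $\theta(i,b,\gamma)$, as follows. Under the
label $i$ we put $E_{s+1}$ if $s<r$. If $s=r$ and $d\ge1$, then $i>q$, and we put
there $n$ explorations of type $\gamma_1$. Under the labels $k>n$, which lead to
virtual positions, we put explorations of the types prescribed by
$\theta(i,b,\gamma)$. All these explorations exist by Lemma~\ref{l:expl}(i), and (a)
holds by Lemma~\ref{l:amp}(iii).

Consider the name context $\Delta$ at the root. It has three kinds of
contributions.
\begin{itemize}
\item The head, and $\Gamma(E_{s+1})$ if $s<r$, contribute tupling types. Among the
$z_k$, they involve only $z_1,\ldots,z_p$, because the other $z_k$ have not been
popped.
\item If $s=r$ and $d\ge1$, the children with label $i$ give the multiset $a$ to
$z_{i+p-q}$, and $p<i+p-q\le m$.
\item The children with labels $k>n$ give $[\sigma(i,b,\gamma)]$ to $z_{m+1}$ and the
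successive components of $\gamma$ to $z_{m+2},z_{m+3},\ldots$
\end{itemize}
This proves (b). It also shows that
\[
\gamma(E_s)=b_1\to\cdots\to b_m\to[\sigma(i,b,\gamma)]\to\gamma,
\]
where each $b_k$ consists of tupling types, except that $b_{i+p-q}=a$ when $s=r$ and
$d\ge1$. Let $L_s$ consist of $m$ copies of $T$, with $F$ in place of $T$ at that
exceptional index, followed by $Q$ and by $L$. Then (c) holds.

Now let $L_0=t_1\ldots t_M$, $\alpha=\gamma(E_0)$ and
$v=\lambda x.\,x\,t_1\ldots t_M$. We have $M\le(r+1)(2n+1)$, and so $|v|=O(n^3)$.
Altogether, the multisets $b_1,\ldots,b_M$ contain $r+1$ tupling types, one for each
real vertex, one type for each of the $r+1$ terms $Q$, and the elements of $a$.
Hence $\vdash v:[\alpha]\to\tau_1$ has a derivation $\Pi$ of size $O(n^3)$.

By Proposition~\ref{p:expl}, $\vdash u:\alpha$ has a derivation of size
$\cl_u(E_0)\le n$. Combining it with $\Pi$ gives $l(vu)=O(n^3)$. If $u\sqsubseteq u'$,
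then $\vdash u':\alpha$ has a derivation of size
$\cl_{u'}(E_0)\ge n^d\,\cl_{u'}(\pi)$. Combining it with $\Pi$ gives a derivation of
$\vdash vu':\tau_1$. This type is tight, so by Proposition~\ref{p:tight} the size of
this derivation is \emph{equal} to $l(vu')$.
\end{proof}

We can now answer question~2).

\begin{theorem}\label{th:slow}
Let $u$ and $u'$ be closed terms. If $u\not\sqsubseteq u'$, then $S(n)=R(n)=\infty$
for all large $n$. If $u\sqsubseteq u'$, then for all $n\ge1$,
\[
S(n)\le n+n\,R(2n),\qquad R(n)\le2n^2\,W(3n^2),\qquad W(n)\le S(\kappa n^3).
\]
\end{theorem}

\begin{proof}
In the first case apply Theorem~\ref{th:HW} and Proposition~\ref{p:SR}. In the
second case apply Propositions~\ref{p:SR}, \ref{p:RW} and~\ref{p:lower}.
\end{proof}

\subsection{One context for all the tests}

The function $S$ is a supremum over infinitely many contexts, whereas question~1)
concerns one program at a time. We close this gap with a program that reads a test
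from its input. A context cannot interrupt a call to its hole. So the program will
first check, on a description of $u$, that the test is cheap.

Inputs are words over $\Sigma=\{\mathtt{a},\mathtt{l},\mathtt{s},\mathtt{o}\}$. We use
four letters only to shorten the parser below. Words have their Scott encoding: the
empty word is $\lambda x_1\ldots x_4y.y$, and the word formed by the $i$-th letter
followed by $w$ is $\lambda x_1\ldots x_4y.\,x_i\word{w}$.

\begin{definition}
A closed term $P$ is a \emph{$\B$-program} if there is $b\in\B$ such that
$l(P\word{w})\le b(|w|)$ for all $w\in\Sigma^*$. It is a \emph{polynomial time
program} if $b$ can be taken to be a polynomial.
\end{definition}

\begin{theorem}[\cite{DLA}]\label{th:TM}
If a Turing machine computes $f:\Sigma^*\to\Sigma^*$ in polynomial time, then there
is a closed term $\overline{f}$ such that $\overline{f}\word{w}$ reduces to
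$\word{f(w)}$ in polynomially many weak head steps.
\end{theorem}

Write $\langle x,e\rangle=\lambda s.\,s\,x\,e$, and let
\begin{align*}
\mathsf{App}&=\lambda pqe.\,p\,e\,(q\,e),&
\mathsf{Lam}&=\lambda pex.\,p\,\langle x,e\rangle,\\
\mathsf{Suc}&=\lambda pe.\,e\,(\lambda xe'.\,p\,e'),&
\mathsf{Zero}&=\lambda e.\,e\,(\lambda xe'.\,x).
\end{align*}
To a term $t$ in de Bruijn notation we associate a word $\code(t)$ and a closed term
$\widehat{t}$:
\[
\begin{array}{c|c|c}
t&\code(t)&\widehat{t}\\\hline
t_1t_2&\mathtt{a}\,\code(t_1)\,\code(t_2)&\mathsf{App}\ \widehat{t_1}\ \widehat{t_2}\\
\lambda t_1&\mathtt{l}\,\code(t_1)&\mathsf{Lam}\ \widehat{t_1}\\
\text{index }i&\mathtt{s}^i\mathtt{o}&
\mathsf{Suc}(\cdots(\mathsf{Suc}\ \mathsf{Zero})\cdots)\quad(i\text{ times})
\end{array}
\]
No code is a proper prefix of another, and $|\code(v)|\le|v|^2$ for closed $v$.

\begin{lemma}\label{l:interp}
Let $v$ be closed. Then $\widehat{v}\,I$ $\beta$-reduces to $v$. If $\vdash v:\alpha$
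has a derivation of size $n$, then $\vdash\widehat{v}\,I:\alpha$ has one of size
$O(n(n+|v|))$.
\end{lemma}

\begin{proof}
Let $x_0,\ldots,x_k$ be the variables in scope at a subterm $t$, ordered by their
indices. By induction on $t$, the term
$\widehat{t}\,\langle x_0,\ldots\langle x_k,I\rangle\ldots\rangle$ reduces to $t$. This
gives the first claim.

For the second claim, define
\[
\ell_0(\beta)=[[\beta]\to[\,]\to\beta]\to\beta,\qquad
\ell_{i+1}(\beta)=[[\,]\to[\ell_i(\beta)]\to\beta]\to\beta .
\]
For $\Gamma=x_0:a_0,\ldots,x_k:a_k$, let $\widehat\Gamma$ be the multiset of all
$\ell_i(\beta)$ with $\beta\in a_i$. We translate each judgement $\Gamma\vdash t:\delta$
of the given derivation into $\vdash\widehat{t}:\widehat\Gamma\to\delta$. Note that
$|\widehat\Gamma|\le n$.
\begin{itemize}
\item The term $\mathsf{Zero}$ has type $[\ell_0(\beta)]\to\beta$, and $\mathsf{Suc}$
has type $[[\ell_i(\beta)]\to\beta]\to[\ell_{i+1}(\beta)]\to\beta$. So an axiom is
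translated with $O(|v|)$ rules.
\item For an application with argument types $b=[\beta_1,\ldots,\beta_m]$, give
$\mathsf{App}$ the type
\[
[\widehat{\Gamma_0}\to b\to\delta]\to
[\widehat{\Gamma_1}\to\beta_1,\ldots,\widehat{\Gamma_m}\to\beta_m]\to
\widehat\Gamma\to\delta .
\]
This takes $O(n)$ rules.
\item For an abstraction with premise $\Gamma'=\Gamma,x:a$, observe that
$\langle x,e\rangle$ has type $\ell_0(\beta)$ when $x:[\beta]$, and has type
$\ell_{i+1}(\beta)$ when $e:[\ell_i(\beta)]$. So $\mathsf{Lam}$ has type
$[\widehat{\Gamma'}\to\delta]\to\widehat\Gamma\to a\to\delta$, with $O(n)$ rules.
\end{itemize}
At the root we obtain $\vdash\widehat{v}:[\,]\to\alpha$.
\end{proof}

\begin{prop}\label{p:univ}
For every closed $u$ there is a context $U$ such that $U[u]$ is a polynomial time
program and the following holds. For every closed $v$ with $l(vu)<\infty$, there is
a word $w$ of length $|v|^2+l(vu)$ such that $l(vu')\le l(U[u']\word{w})$ for all
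closed $u'$.
\end{prop}

\begin{proof}
Define $f(w)=\code(v)$ if $w$ begins with the code of a closed term $v$ such that
$l(vu)\le|w|$. Otherwise let $f(w)=\code(\lambda x.I)$. The function $f$ is computable
in polynomial time, by simulating $|w|$ steps of the machine with environments
shared through pointers. Let $\overline f$ be given by Theorem~\ref{th:TM}.

Turing's fixed point combinator gives a closed term $P$ such that $P\,w\,k$ head
reduces, in a constant number of steps, to
$w\,P_{\mathtt a}P_{\mathtt l}P_{\mathtt s}P_{\mathtt o}\,I\,k$, where
\begin{align*}
P_{\mathtt a}&=\lambda wk.\,P\,w\,(\lambda pw'.\,P\,w'\,
(\lambda qw''.\,k\,(\mathsf{App}\,p\,q)\,w'')),\\
P_{\mathtt l}&=\lambda wk.\,P\,w\,(\lambda pw'.\,k\,(\mathsf{Lam}\,p)\,w'),\\
P_{\mathtt s}&=\lambda wk.\,P\,w\,(\lambda pw'.\,k\,(\mathsf{Suc}\,p)\,w'),\\
P_{\mathtt o}&=\lambda wk.\,k\,\mathsf{Zero}\,w .
\end{align*}
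By induction on the code, $P\word{\code(t)\,w}\,k$ head reduces to
$k\,\widehat{t}\,\word{w}$ in $O(|\code(t)|)$ steps. Writing $\square$ for the hole, let
\[
U=\lambda w.\,P\,(\overline{f}\,w)\,(\lambda pw'.\,p\,I\,\square).
\]
If $f(w)=\code(v)$, then for every closed $t$ the term $U[t]\word{w}$ head reduces to
$\widehat{v}\,I\,t$ in a number of steps polynomial in $|w|$.

Take $t=u$. By the definition of $f$, both $l(vu)$ and $|v|$ are $O(|w|+1)$. Apply
Lemma~\ref{l:interp} to the premise for $v$ in a tight derivation for $vu$. This
shows that $l(\widehat{v}\,I\,u)$ is polynomial in $|w|$. By the two inequalities of
Lemma~\ref{l:head}, so are $h(U[u]\word{w})$ and then $l(U[u]\word{w})$.

Finally, given $v$, pad $\code(v)$ to a word $w$ of the required length. Then
$f(w)=\code(v)$, so $U[u']\word{w}$ $\beta$-reduces to $vu'$. We conclude by
Lemma~\ref{l:conv}(i).
\end{proof}

\subsection{Full abstraction}

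\begin{theorem}\label{th:main}
Let $\B$ be a scale and let $u$ and $u'$ be closed terms. The following are
equivalent.
\begin{enumerate}
\item For every context $C$, if $C[u]$ is a $\B$-program, then so is $C[u']$.
\item There is $b\in\B$ such that $l(C[u'])\le b(l(C[u]))$ for every context $C$.
\item $\sem{u}\preceq\sem{u'}$ in $\mathcal{D}_\B$.
\item $u\sqsubseteq u'$ and $W$ is $\B$-bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{p:RW} shows that (iv) implies (iii), and Proposition~\ref{p:SR} shows
that (iii) implies (ii). Applying (ii) to the contexts $C\word{w}$ gives (i).

Assume (i), and let $U$ be given by Proposition~\ref{p:univ}. Since $U[u]$ is a
$\B$-program, so is $U[u']$, with some bound $b$. Therefore
\[
l(vu')\le b\bigl(|v|^2+l(vu)\bigr)\qquad\text{for every closed }v .
\]
By Theorem~\ref{th:HW}, we have $u\sqsubseteq u'$. By Proposition~\ref{p:lower}, we have
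$W(n)\le b(\kappa^2n^6+\kappa n^3)$. This is (iv).
\end{proof}

In particular, being a $\B$-program is a property of denotations. Moreover, any
compositional semantics that determines this property must separate all the closed
terms that $\mathcal{D}_\B$ separates. For polynomial time, the answer to
question~1) takes the following explicit form.

\begin{corollary}\label{c:poly}
The term $u'$ can replace $u$ in all polynomial time programs if, and only if,
$u\sqsubseteq u'$ and there are an integer $k$ and a polynomial $q$ such that every
$\pi\in\dom(u)$ that is real in $u'$ satisfies
\[
\de_u(\pi)\le k\qquad\text{and}\qquad\cl_{u'}(\pi)\le q(\pr_u(\pi)).
\]
\end{corollary}

\begin{proof}
Positions that are virtual in $u'$ contribute $0$ to $W$. So these conditions give
$W(n)\le n^kq(n)$. Conversely, let $W\le q$, and let $\pi\in\dom(u)$ be real in $u'$.
Then $n^{\de_u(\pi)}\le q(n)$ for all $n\ge\pr_u(\pi)$, so $\de_u(\pi)$ is at most the
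degree of $q$. Also $\cl_{u'}(\pi)\le W(\pr_u(\pi))\le q(\pr_u(\pi))$.
\end{proof}

\begin{rem}
For elementary time, the factor $n^{\de_u(\pi)}\le n^n$ is harmless, so only the
condition on clocks remains. Open terms are compared by abstracting their free
variables $\vec{x}$. Indeed, $C[(\lambda\vec{x}.t)\vec{x}]$ reduces to $C[t]$ in a number
of steps that depends only on $C$ and $\vec{x}$. By Lemma~\ref{l:conv}(i), the two
programs have the same time up to a constant factor.
\end{rem}

The next two examples show that neither condition of Corollary~\ref{c:poly} can be
dropped. Let $\Theta$ be Turing's fixed point combinator.

\begin{ex}\label{ex:clock}
Let $\mathsf{Dbl}$ double Church numerals, let $\underline{1}$ be the numeral one, and set
\[
u=\Theta\,(\lambda sx.\,x\,s),\qquad
u'=\Theta\,\bigl(\lambda smx.\,m\,I\,(x\,(s\,(\mathsf{Dbl}\,m)))\bigr)\,\underline{1}.
\]
These terms have the same B\"ohm tree, whose nodes are the positions
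$1^d=1\ldots1$. Each node of $u$ takes a bounded number of $\beta$-steps, so the argument
of Lemma~\ref{l:head} shows that $\pr_u(1^d)$ is polynomial in $d$. But
$\cl_{u'}(1^d)\ge2^d$. So $u'$ cannot replace $u$ in all polynomial time programs.
Hence no semantics that identifies terms with the same B\"ohm tree is sound for
polynomial time.
\end{ex}

\begin{ex}\label{ex:J}
Let $J=\Theta\,(\lambda jxy.\,x\,(j\,y))$ be Wadsworth's infinite $\eta$-expansion of the
identity. We have $I\sqsubseteq J\sqsubseteq I$, and the clocks of $J$ grow only
polynomially, as in the previous example. The position $1^d$ is real in $J$. In $I$
it has depth $d$ and price $d+2$. So for $u=I$ and $u'=J$ we get $W(n)\ge n^{n-2}$ for
$n\ge2$. There is therefore a polynomial time program that is no longer even
quasi-polynomial when an occurrence of $I$ is replaced by $J$. In the other
direction, $I$ can replace $J$ in every polynomial time program.

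By Lemma~\ref{l:expl}(i), an exploration of $I$ of type $\alpha$ has at most as many
vertices as $\alpha$ has occurrences of subtypes. So $\wt{J}(\alpha)$ is polynomial in
the \emph{size} of $\alpha$ whenever $\wt{I}(\alpha)$ is finite. A comparison of weights
based on the size of types would therefore identify $I$ and $J$, whereas the gauge
separates them.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ADL} B.~Accattoli and U.~Dal Lago.
On the invariance of the unitary cost model for head reduction. RTA 2012.

\bibitem{ADLV} B.~Accattoli, U.~Dal Lago and G.~Vanoni.
The (in)efficiency of interaction. POPL 2021. arXiv:2010.12988.

\bibitem{AGK} B.~Accattoli, S.~Graham-Lengrand and D.~Kesner.
Tight typings and split bounds, fully developed.
\emph{J. Funct. Program.} 30, 2020.

\bibitem{ALMV} B.~Accattoli, A.~Lancelot, G.~Manzonetto and G.~Vanoni.
Interaction equivalence. POPL 2025. arXiv:2409.18709.

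\bibitem{Bar} H.~Barendregt.
\emph{The Lambda Calculus: Its Syntax and Semantics}. Revised edition,
North-Holland, 1984.

\bibitem{BCV} L.~Blondeau-Patissier, P.~Clairambault and L.~Vaux Auclair.
Extensional Taylor expansion. arXiv:2305.08489.

\bibitem{BEM} A.~Bucciarelli, T.~Ehrhard and G.~Manzonetto.
Not enough points is enough. CSL 2007.

\bibitem{dC} D.~de Carvalho.
Execution time of $\lambda$-terms via denotational semantics and intersection types.
arXiv, 2009; \emph{Math. Structures Comput. Sci.} 28(7), 2018.

\bibitem{DLA} U.~Dal Lago and B.~Accattoli.
Encoding Turing machines into the deterministic $\lambda$-calculus. arXiv:1711.10078.

\bibitem{EHKP} J.~Endrullis, D.~Hendriks, J.~W.~Klop and A.~Polonsky.
Discriminating lambda-terms using clocked B\"ohm trees.
\emph{Log. Methods Comput. Sci.} 10(2), 2014.

\bibitem{Ghica} D.~Ghica.
Slot games: a quantitative model of computation. POPL 2005.

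\bibitem{Hyl} M.~Hyland.
A syntactic characterization of the equality in some models for the lambda calculus.
\emph{J. London Math. Soc.} (2) 12, 1976.

\bibitem{IMP} B.~Intrigila, G.~Manzonetto and A.~Polonsky.
Degrees of extensionality in the theory of B\"ohm trees and Sall\'e's conjecture.
\emph{Log. Methods Comput. Sci.} 15(1), 2019.

\bibitem{LMMP} J.~Laird, G.~Manzonetto, G.~McCusker and M.~Pagani.
Weighted relational models of typed lambda-calculi. LICS 2013.

\bibitem{LMMV} A.~Lancelot, G.~Manzonetto, G.~McCusker and G.~Vanoni.
Interaction improvement. arXiv:2601.01638, 2026.

\bibitem{LTF} O.~Laurent and L.~Tortora de Falco.
Obsessional cliques: a semantic characterization of bounded time complexity.
LICS 2006.

\bibitem{MS} A.~Moran and D.~Sands.
Improvement in a lazy context: an operational theory for call-by-need. POPL 1999.

\bibitem{Nak} R.~Nakajima.
Infinite normal forms for the $\lambda$-calculus.
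In \emph{$\lambda$-Calculus and Computer Science Theory}, LNCS 37, 1975.

\bibitem{Sands} D.~Sands.
Improvement theory and its applications.
In \emph{Higher Order Operational Techniques in Semantics},
Cambridge University Press, 1998.

\bibitem{Wad} C.~Wadsworth.
The relation between computational and denotational properties for Scott's
$D_\infty$-models of the lambda-calculus. \emph{SIAM J. Comput.} 5(3), 1976.

\end{thebibliography}

\end{document}
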